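\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Unknotted Cycles and Ascending Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cycle diagram of a cyclic permutation can be read as a diagram of a knot. Cornwell and McNew used Bennequin's inequality to prove that the cycles giving the unknot are counted by the large Schr\"oder numbers. We give a short proof, by showing that the knot is trivial exactly when its diagram is ascending. The only knot invariants needed are the linking number and the coefficient of $z^2$ in the Conway polynomial.
\end{abstract}

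\maketitle

\section{Introduction}\label{sec:intro}

A permutation $\sigma$ of $\{1,\ldots,n\}$ without fixed points can be drawn in the plane by joining each point $(i,i)$ vertically to $(i,\sigma(i))$, and from there horizontally to $(\sigma(i),\sigma(i))$. This is the \textit{cycle diagram} of $\sigma$. If vertical segments are taken to pass over horizontal ones, it becomes the diagram of an oriented link, with one component for each cycle. An $n$-cycle is \textit{unknotted} if its diagram represents the unknot. Figure~\ref{fig:examples} shows an unknotted cycle and a knotted one.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65,>=stealth]
  \draw[dotted] (0.6,0.6)--(4.4,4.4);
  \draw (1,1)--(1,3)--(1.8,3)
        (2.2,3)--(3,3)--(3,2)--(2,2)--(2,4)--(4,4)--(4,1)--(1,1);
  \draw[->] (1,1)--(1,2);
  \foreach \i in {1,...,4} {\fill (\i,\i) circle (0.07);}
  \begin{scope}[xshift=7cm]
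    \draw[dotted] (0.6,0.6)--(5.4,5.4);
    \draw (1,1)--(1,3)--(1.8,3) (2.2,3)--(3,3)--(3,4)
          (3.2,4)--(4,4)--(4,1)--(1,1);
    \draw[line width=1.5pt] (3,4)--(3,5)--(5,5)--(5,2)--(4.2,2)
          (3.8,2)--(2,2)--(2,4)--(2.8,4);
    \draw[->] (1,1)--(1,2);
    \foreach \i in {1,...,5} {\fill (\i,\i) circle (0.07);}
    \node at (2.68,4.35) {$c$};
    \node at (3.3,2.7) {$P$};
  \end{scope}
\end{tikzpicture}
\caption{The cycles $(1\,3\,2\,4)$, an unknot, and $(1\,3\,5\,2\,4)$, a trefoil. The markings on the right are used in Section~\ref{sec:surj}.}
\label{fig:examples}
\end{figure}

The large Schr\"oder numbers $S_1,S_2,S_3,\ldots=1,2,6,22,90,\ldots$ are determined by the equation
\begin{equation}\label{eq:schroder}
S(x)=x+xS(x)+S(x)^2,\qquad\text{where } S(x)=\sum_{m\ge1}S_mx^m.
\end{equation}
The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Cornwell and McNew \cite{CM}]\label{thm:main}
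For every $n\ge2$, exactly $S_{n-1}$ of the $n$-cycles on $\{1,\ldots,n\}$ are unknotted.
\end{theorem}

The proof in \cite{CM} builds cycles from signed binary trees, taken up to rotation, and checks that the construction is well defined and injective. To show that it reaches every unknotted cycle, the authors pass to a Legendrian knot, apply Bennequin's inequality, and analyze the Seifert circles of the diagram.

Later work has tied these knots to the \textit{shallow} permutations, those attaining equality in an inequality of Diaconis and Graham. Berman and Tenner \cite{BT} characterized shallowness by patterns in the cycle notation, and put the shallow cycles in bijection with the separable permutations. Woo \cite{Woo} proved that a permutation is shallow if and only if its link is trivial, taking the structure of the trivial links from \cite{CM}. Cornwell and McNew \cite{CM2} then related the gap in the inequality to the Euler characteristic of the link. In particular, the correspondence that we use, between unknotted cycles and separable permutations, already follows from \cite{BT} and \cite{Woo}, by a route that depends on \cite{CM}.

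We prove that correspondence directly, from two observations. The first is that the patterns of Berman and Tenner are visible in the cycle diagram: they are the crossings that a traveler starting at $(1,1)$ first meets on the upper strand. If there is no such crossing, the diagram is ascending and the knot is trivial. The second is that the loop cut off by such a crossing always winds around a point of the rest of the diagram. This forces the Casson invariant $a_2$ to be positive. We compute $a_2$ by the unknotting procedure used by Polyak and Viro \cite[Section~1]{PV}, who credit it to Kauffman. The positivity of $a_2$ for nontrivial knots whose crossings all have one sign is well known \cite{Crom,Stoim}, and we prove the case that we need.

Section~\ref{sec:knots} lists the facts from knot theory that we assume, and Section~\ref{sec:sep} counts separable permutations. In Section~\ref{sec:bij} we send each of them to an unknotted cycle, and in Section~\ref{sec:surj} we show that no other cycle is unknotted. Section~\ref{sec:further}, which is not needed for Theorem~\ref{thm:main}, treats unlinks.

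\section{Knots and Links}\label{sec:knots}

\subsection{Link diagrams}
A crossing of an oriented diagram is \textit{positive} if the lower strand runs from right to left as one faces along the upper strand, and \textit{negative} otherwise. To \textit{switch} a crossing is to exchange its upper and lower strands, which changes its sign. To \textit{smooth} it is to reconnect the four ends without a crossing, respecting the orientation.

Traverse a knot diagram once, starting from a base point that is not a crossing. Call a crossing \textit{bad} if the first visit to it is on the upper strand. A diagram with no bad crossing is \textit{ascending}. We use three textbook facts (see \cite{Lick}, and Chapter~8 there for the third).

\begin{enumerate}
\item[(K1)] An ascending diagram represents the unknot.
\item[(K2)] The linking number of a two-component link is an invariant. In any diagram it is half the sum of the signs of the crossings between the two components. It is also the sum of the signs of the crossings at which a chosen component passes under the other.
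\item[(K3)] There is an integer knot invariant $a_2$, the coefficient of $z^2$ in the Conway polynomial, which is $0$ on the unknot and has the following property. Switching a negative crossing of a knot diagram adds to $a_2$ the linking number of the two-component link obtained by smoothing that crossing.
\end{enumerate}
An elementary construction of $a_2$ from the Reidemeister moves is given in \cite[Section~1]{PV}.

\subsection{Crossings of a cycle diagram}
Call the path from $(i,i)$ to $(\sigma(i),\sigma(i))$ the \textit{step from $i$}. The vertical segment of the step from $i$ crosses the horizontal segment of the step from $j$ when $\sigma(j)$ is strictly between $i$ and $\sigma(i)$, and $i$ is strictly between $j$ and $\sigma(j)$. Equivalently,
\begin{equation}\label{eq:cross}
j<i<\sigma(j)<\sigma(i)\qquad\text{or}\qquad j>i>\sigma(j)>\sigma(i).
\end{equation}
Above the diagonal the curve runs up and to the right, and below the diagonal it runs down and to the left. Hence, as noted in \cite{CM}, every crossing is negative.

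\section{Separable Permutations}\label{sec:sep}

By a \textit{word} we mean a finite sequence of distinct integers. For words $A$ and $B$, write $A<B$ if every letter of $A$ is less than every letter of $B$. A \textit{split} of a word is a factorization $AB$ into nonempty words with $A<B$ (a \textit{rising} split) or $A>B$ (a \textit{falling} split).

\begin{definition}
A word is \textbf{separable} if it is a single letter or has a split into two separable words. A \textbf{bad pair} of a word $w_1\cdots w_m$ is a pair of indices $1\le p<q<m$ with
\begin{equation}\label{eq:bad}
w_q<w_p<w_{q+1}<w_{p+1}\qquad\text{or}\qquad w_q>w_p>w_{q+1}>w_{p+1}.
\end{equation}
\end{definition}

For a bad pair, the letters $w_p\,w_{p+1}\,w_q\,w_{q+1}$ are in the relative order $2413$ or $3142$. Both results of this section are known. The lemma is in substance due to Berman and Tenner \cite{BT}, and the count goes back to Shapiro and Stephens \cite{SS}. We include proofs.

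\begin{lemma}\label{lem:sep}
A nonempty word is separable if and only if it has no bad pair.
\end{lemma}

\begin{proof}
Neither $2413$ nor $3142$ has a split. So the four letters of a bad pair lie on the same side of any split, and by induction a separable word has no bad pair.

For the converse, note that having no bad pair is inherited by factors (blocks of consecutive letters). It is therefore enough to find a split of each word $w$ of length $m\ge2$ with no bad pair. This is trivial for $m=2$. For $m>2$, induction gives $w=ABz$, where $z$ is the last letter and $AB$ is a split of the rest. Negating all letters if necessary, assume $A<B$.

No two adjacent letters $a\,a'$ of $A$ satisfy $a>z>a'$. Otherwise the last letter $b$ of $B$ would satisfy $b>a>z>a'$, and $a\,a'\,b\,z$ would give a bad pair. Thus $A=A'A''$ with $A'<z<A''$, where one of $A'$, $A''$ may be empty. If $A'$ is empty then $AB>z$, and otherwise $A'<A''Bz$. In both cases $w$ has a split.
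\end{proof}

\begin{prop}\label{prop:count}
There are $S_m$ separable permutations of a set of $m\ge1$ integers.
\end{prop}

\begin{proof}
Let $T(x)$ count separable permutations by length, and let $R(x)$ count those with a rising split. Comparing the first and last letters shows that no word has splits of both kinds, so by symmetry $T=x+2R$. By Lemma~\ref{lem:sep}, both sides of any split of a separable word are separable. A word with a rising split has exactly one, $AB$, in which $A$ has no rising split, namely the one with $A$ shortest. Hence $R=(T-R)T$. Substituting $R=(T-x)/2$ gives $T=x+xT+T^2$, which is \eqref{eq:schroder}.
\end{proof}

\section{The bijection}\label{sec:bij}

Every $n$-cycle can be written in just one way as $\sigma=(1\;w_1\;\cdots\;w_{n-1})$. We call $w=w_1\cdots w_{n-1}$ the \textit{word of $\sigma$}; it can be any permutation of $\{2,\ldots,n\}$. Put $w_0=w_n=1$ and take $(1,1)$ as the base point of the cycle diagram, so that the steps from $w_0,w_1,\ldots,w_{n-1}$ are traversed in this order.

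\begin{prop}\label{prop:dictionary}
The bad crossings of the diagram of $\sigma$ correspond to the bad pairs of $w$. In particular, if $w$ is separable then $\sigma$ is unknotted.
\end{prop}

\begin{proof}
Let $0\le p,q\le n-1$. By \eqref{eq:cross}, the step from $w_p$ passes over the step from $w_q$ exactly when \eqref{eq:bad} holds, and this crossing is bad exactly when $p<q$. In that case the least of the four numbers in \eqref{eq:bad} is $w_q$ or $w_{p+1}$, and neither of these is $1$. So $p\ne0$ and $q+1\ne n$, and $(p,q)$ is a bad pair of $w$. The last assertion follows from Lemma~\ref{lem:sep} and (K1).
\end{proof}

\begin{example}
The first cycle in Figure~\ref{fig:examples} has the separable word $324$, and its only crossing is first met on the lower strand. The second has the word $3524$, whose bad pair $(p,q)=(1,3)$ corresponds to the crossing $c$.
\end{example}

\section{Surjectivity}\label{sec:surj}

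It remains to show that a cycle whose diagram has a bad crossing is knotted. The two visits to a crossing $c$ cut the traversal into three parts: an \textit{initial arc}, a closed \textit{loop} from $c$ to $c$, and a \textit{final arc}. When $c$ is smoothed, the loop becomes one component and the two arcs together become the other. In Figure~\ref{fig:examples} the loop at $c$ is drawn in bold.

\begin{lemma}\label{lem:wind}
If $c$ is a bad crossing of the diagram of a cycle, then the loop at $c$ meets the initial arc at a crossing other than $c$.
\end{lemma}

\begin{proof}
Let $(p,q)$ be the bad pair of $c$. The point $P=(w_p,w_p)$ is on the initial arc and not on the loop. The loop visits $(w_{p+1},w_{p+1})$ and $(w_q,w_q)$, which by \eqref{eq:bad} lie on opposite sides of $P$ along the diagonal.

Along the loop, $x+y$ strictly increases above the diagonal and strictly decreases below it. So the loop crosses the ray running northwest from $P$ at least once, and always in the same direction. Its winding number about $P$ is therefore nonzero. Its winding number about $(1,1)$ is zero, since this point is off the loop and is a corner of a square containing the diagram. Hence the initial arc meets the loop on its way from $(1,1)$ to $P$, before it reaches $c$.
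\end{proof}

\begin{prop}\label{prop:knotted}
If the diagram $D$ of a cycle has a bad crossing, then $a_2(D)>0$.
\end{prop}

\begin{proof}
List the bad crossings as $c_1,\ldots,c_k$, in order of first visit, and switch them in that order. Let $\lambda_i$ be the linking number obtained by smoothing $c_i$ after $c_1,\ldots,c_{i-1}$ have been switched. Each $c_i$ is negative before it is switched, and the final diagram is ascending. So (K1) and (K3) give
\[
a_2(D)+\lambda_1+\cdots+\lambda_k=0.
\]

By (K2), $\lambda_i$ is a sum of signs of crossings whose lower strand is on the loop at $c_i$. None of the switched crossings $c_1,\ldots,c_{i-1}$ is among these, because each of them now has its lower strand at its first visit, which is on the initial arc of $c_i$. All other crossings are negative, so $\lambda_i\le0$.

When $i=1$, every crossing is negative, and by Lemma~\ref{lem:wind} the two components do cross. So $\lambda_1<0$ by (K2), and $a_2(D)>0$.
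\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the word of $\sigma$ is separable, then $\sigma$ is unknotted by Proposition~\ref{prop:dictionary}. If not, the diagram has a bad crossing by Lemma~\ref{lem:sep} and Proposition~\ref{prop:dictionary}, and $\sigma$ is knotted by Proposition~\ref{prop:knotted}. So the unknotted $n$-cycles correspond to the separable permutations of $\{2,\ldots,n\}$, and by Proposition~\ref{prop:count} there are $S_{n-1}$ of them.
\end{proof}

\section{Further Results}\label{sec:further}

Cornwell and McNew also count the derangements whose link is trivial. Their argument, which we follow, combines Theorem~\ref{thm:main} with the linking number. Its planar step is again supplied by the proof of Lemma~\ref{lem:wind}.

\begin{theorem}[Cornwell and McNew \cite{CM}]
Let $F=F(u,x)$ count the derangements whose link is trivial, including the empty one, with $x$ marking length and $u$ marking cycles. Then $F=1+uxF\,S(xF)$.
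\end{theorem}

\begin{proof}
Say that two cycles \textit{interlace} if there are $a<b<c<d$ with $a,c$ in one and $b,d$ in the other. We claim that the link is trivial if and only if every component is an unknot and no two cycles interlace.

If no two cycles interlace, then by \eqref{eq:cross} different components do not cross, so the link is trivial when its components are. Conversely, suppose that the link is trivial. Its components are then unknots with pairwise linking number zero. As all crossings are negative, they are disjoint in the plane. Suppose that two cycles $\gamma$ and $\gamma'$ interlace, and that the least element $s$ of the two belongs to $\gamma$. Some element $t$ of $\gamma$ lies between two elements of $\gamma'$. As in Lemma~\ref{lem:wind}, the curve of $\gamma'$ winds around $(t,t)$ but not around $(s,s)$. It therefore meets the curve of $\gamma$, a contradiction. This proves the claim.

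The knot type of a component depends only on the relative order of the entries of its cycle. So if the cycle containing $1$ has $k\ge2$ elements, there are $S_{k-1}$ choices for that order. Every other cycle lies within one of the $k$ gaps following these elements, and each gap holds an arbitrary derangement counted by $F$. Thus $F=1+u\sum_{k\ge2}S_{k-1}(xF)^k$.
\end{proof}

\end{document}
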